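\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\gal}{\mathrm{Gal}}
\numberwithin{equation}{section}

\title{Extensions of algebraic groups with finite quotient and crossed homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Over a perfect field, an extension of a finite smooth group by a smooth algebraic group $G$ contains a finite smooth subgroup that maps onto the quotient. We give a short proof of this theorem, including Lucchini Arteche's bound on the order of the subgroup for linear $G$. One explicit crossed homomorphism handles all commutative groups at once, in every characteristic. The proof uses no 2-cohomology, no groups of extensions, no abelian varieties and no form of Chevalley's structure theorem.\\

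{\bf Keywords:} Algebraic groups, finite subgroups, crossed homomorphisms.

{\bf MSC classes (2020):} 14L15, 20G15, 20E22.
\end{abstract}

\section{Introduction}
In abstract group theory, the commutative case of the Schur--Zassenhaus theorem has a classical proof that avoids factor systems. Take an extension
\[1\to A\to E\to F\to 1,\]
with $A$ commutative and $F$ of order $n$. Comparing a set of coset representatives with its translates yields a crossed homomorphism $c:E\to A$ that restricts to the $n$-th power map of $A$. When this power map is bijective, the kernel of $c$ splits the extension. This argument is usually attributed to Wielandt (cf.~\cite[\S3.3]{KS}).\\

For algebraic groups over a perfect field $k$, one asks only for a \emph{finite $k$-subgroup} mapping onto $F$. Wielandt's argument then meets two obstacles: $c$ need not commute with the Galois group, and the power map need not be onto or have finite kernel. The first is removed by multiplying together the Galois conjugates of $c$. For the second, we raise the resulting map to a high power. Its kernel then maps onto $F$, and every finitely generated subgroup of this kernel is finite. Nothing has to be known about the structure of the commutative group $A$.\\

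Finite subgroups of this kind are used to study torsors, essential dimension and Brauer groups (cf.~\cite{CGR}, \cite{LMMR} and \cite{LA13}, which treat extensions by tori). Borel and Serre stated their existence over a perfect field, and proved it for linear groups over an algebraically closed field of characteristic zero (cf.~\cite[Lem.~5.11 and footnote on p.~152]{BS}). Platonov treated linear groups over a perfect field (cf.~\cite[Lem.~4.14]{Platonov}), and Brion group schemes of finite type over any field (cf.~\cite[Thm.~1.1]{Brion}). The version proved here, which includes a bound on the order, is due to Lucchini Arteche (cf.~\cite[Thm.~3.2]{LA}).

The last two papers are the closest to this one. Lucchini Arteche builds a nonabelian $H^2$ and compares it with the set of extensions. Brion's route is shorter. Over a perfect field, it uses Chevalley's theorem to reduce to tori, abelian varieties and commutative unipotent groups, shows through Hochschild and \'etale cohomology that the group of extensions is torsion, and applies the exact sequence of $\mathrm{Ext}$ groups attached to an isogeny. Both proofs need a separate argument for unipotent groups in positive characteristic. Proposition \ref{pro commutative} below replaces the cohomology and the case distinction together. As it holds for \emph{every} commutative group, it applies to the center of a connected group, and this makes Chevalley's theorem unnecessary.\\

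The text is organized in two parts.

In section \ref{section commutative}, we fix conventions and list the standard facts we use (\S\ref{section conventions}), construct the crossed homomorphism (\S\ref{section transversals}) and settle the commutative case (\S\ref{section supplements}).

In section \ref{section reduction}, we state the main result (Theorem \ref{main theorem}) and deduce it from the commutative case. The same construction gives the finite subgroup and the bound.

\section{Extensions by commutative groups and crossed homomorphisms}\label{section commutative}
Throughout, $k$ is a perfect field of characteristic $p\geq 0$ with algebraic closure $\bar k$. We write $\Gamma=\gal(\bar k/k)$, and $\Gamma_K=\gal(\bar k/K)$ for a finite subextension $K/k$. If $p=0$, every positive integer counts as prime to $p$.

\subsection{$k$-subgroups and supplements}\label{section conventions}
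A \emph{$k$-group} is a smooth group scheme of finite type over $k$. We denote it and its group of $\bar k$-points by the same letter. Since $k$ is perfect, its smooth $k$-subgroups are exactly its closed $\Gamma$-stable subgroups. In particular, any finite $\Gamma$-stable subgroup is a finite smooth $k$-subgroup. Intersections, preimages, centers and normalizers are taken on $\bar k$-points, that is, with their reduced structure. For a commutative $k$-group $A$, we write $A^e$ and $A[e]$ for the image and kernel of $a\mapsto a^e$. Both are closed.

\begin{defi}
Let $G$ be a normal $k$-subgroup of finite index in a $k$-group $H$. A \emph{supplement} of $G$ is a $k$-subgroup $M\subset H$ such that $H=GM$. A \emph{transversal} of $G$ is a subset of $H$ with exactly one point in each coset of $G$.
\end{defi}

A transversal is a finite set of points, so it is $\Gamma_K$-stable for some finite $K/k$.\\

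Apart from the basic properties of quotients and unipotent groups, we use the following standard facts.
\begin{enumerate}
\item[(F1)] A linear $k$-group has a maximal torus defined over $k$, and all its maximal tori are conjugate over $\bar k$ (cf.~\cite[18.2, 11.3]{Borel}).
\item[(F2)] If $T$ is a maximal torus of a linear $k$-group $G$, then $N_G(T)^\circ/T$ is unipotent, and it is trivial if $G^\circ$ is reductive (cf.~\cite[8.10, 10.6, 12.1, 13.17]{Borel}).
\item[(F3)] Over a perfect field, a torsor under a split torus or a smooth connected unipotent group has a rational point (Hilbert's theorem 90 and \cite[III.2.1, Prop.~6]{Serre}).
\item[(F4)] The quotient of a connected $k$-group $G$ by its center $Z$ is linear (cf.~\cite[Thm.~13]{Rosenlicht}).
\end{enumerate}

\begin{rem}
Fact (F4) is much easier than Chevalley's theorem, and we recall its proof. The group $G$ acts by conjugation on the finite-dimensional spaces $\mathcal{O}_{G,1}/\mathfrak{m}^j$. The kernels of these representations decrease, so they are eventually constant. An element of all of them acts trivially on $\mathcal{O}_{G,1}$ by Krull's intersection theorem, hence on the irreducible variety $G$. For large $j$ we thus get a representation of $G/Z$ that is injective on points. It is a finite morphism, so $G/Z$ is affine.
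\end{rem}

\subsection{Comparing transversals}\label{section transversals}
For the rest of section \ref{section commutative}, $E$ is a $k$-group and $A$ is a commutative normal $k$-subgroup of finite index $m$. We do not assume that $A$ is linear or connected.

\begin{lem}\label{lem crossed}
Let $K/k$ be an extension of degree $d$ such that $A$ has a $\Gamma_K$-stable transversal. Then there is a $\Gamma$-equivariant map $c:E\to A$ such that, for $x,y\in E$ and $a\in A$,
\begin{equation}\label{eq crossed}
c(xy)=c(x)\cdot x\,c(y)\,x^{-1}\qquad\text{and}\qquad c(a)=a^{md}.
\end{equation}
\end{lem}

\begin{proof}
For two transversals $R$ and $R'$, put
\[(R\,|\,R'):=\prod uv^{-1}\in A,\]
where the product runs over the $m$ pairs $(u,v)\in R\times R'$ with $Au=Av$. Since $A$ is commutative and normal, we have
\[(R\,|\,R')(R'\,|\,R'')=(R\,|\,R''),\qquad (xR\,|\,xR')=x(R\,|\,R')x^{-1}.\]
Hence $c_R(x):=(xR\,|\,R)$ satisfies
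\[c_R(xy)=(xR\,|\,R)(xyR\,|\,xR)=c_R(x)\cdot x\,c_R(y)\,x^{-1}.\]
The definition also gives $c_R(a)=a^m$ and $\sigma(c_R(x))=c_{\sigma R}(\sigma x)$ for $\sigma\in\Gamma$. If $R$ is $\Gamma_K$-stable, then $\sigma R$ depends only on the coset $\sigma\Gamma_K$, and
\[c:=\prod_{\sigma\in\Gamma/\Gamma_K}c_{\sigma R}\]
has the required properties.
\end{proof}

The next lemma controls $d$. It is needed only for the bound.

\begin{lem}\label{lem rational}
If $A$ is a torus split by $K$, or if $A$ is connected unipotent and $K=k$, then $A$ has a $\Gamma_K$-stable transversal.
\end{lem}

\begin{proof}
Let $X$ be a coset of $A$ and let $\Gamma_L$ be its stabilizer in $\Gamma_K$. Then $X$ is an $A$-torsor over $L$, so by (F3) it has a point $x$ fixed by $\Gamma_L$. The $\Gamma_K$-orbit of $x$ has exactly one point in each $\Gamma_K$-conjugate of $X$. Do this once for each $\Gamma_K$-orbit of cosets and take the union.
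\end{proof}

\subsection{Finite supplements of a commutative group}\label{section supplements}

\begin{pro}\label{pro commutative}
Let $A$, $E$ and $m$ be as above.
\begin{enumerate}
\item[$(i)$] The group $A$ has a finite supplement $M$ in $E$.
\item[$(ii)$] If $d$ is as in Lemma \ref{lem crossed}, $A^{md}=A$ and $A[md]$ is finite, then $M$ can be chosen with $M\cap A=A[md]$.
\end{enumerate}
\end{pro}

\begin{proof}
Take $d$ and $c$ as in Lemma \ref{lem crossed} and put $q=md$. The chain of closed subgroups $A\supset A^q\supset A^{q^2}\supset\cdots$ is eventually constant, so $A^{qe}=A^e$ for some $e\geq 1$. In case $(ii)$ we take $e=1$. Set
\[B:=\{x\in E\mid c(x)^e=1\}.\]
By \eqref{eq crossed} and the equivariance of $c$, this is a $\Gamma$-stable subgroup of $E$ with $B\cap A=A[qe]$. It meets every coset of $A$. Indeed, given $x\in E$, there is an $a\in A$ with $a^{qe}=c(x)^{-e}$, and then
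\[c(ax)^e=a^{qe}c(x)^e=1.\]
This proves $(ii)$, with $M=B$.

For $(i)$, choose a transversal of $A$ inside $B$, and let $M\subset B$ be the abstract subgroup generated by its finitely many Galois conjugates. Then $M$ is $\Gamma$-stable and $E=AM$. The group $M\cap A$ has finite index in the finitely generated group $M$, so it is finitely generated by Schreier's lemma. It is also commutative and killed by $qe$. Hence it is finite, and so is $M$.
\end{proof}

\section{Reduction to a finite extension}\label{section reduction}
We now prove the theorem of \cite{LA}.

\begin{thm}\label{main theorem}
Over the perfect field $k$, let $H$ be an extension of a finite smooth group $F$ of order $n$ by a smooth algebraic group $G$. Then $H$ has a finite smooth $k$-subgroup $H'$ that fits, with $S=H'\cap G$, into a commutative diagram with exact rows
\[\xymatrix@R=5mm{
1 \ar[r] & S \ar[d] \ar[r] & H' \ar[d] \ar[r] & F \ar@{=}[d] \ar[r] & 1 \\
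1 \ar[r] & G \ar[r] & H \ar[r] & F \ar[r] & 1.
}\]
Suppose further that $G$ is linear. Let $T$ be a maximal torus of $G$, of rank $r$ and split by an extension $K/k$ of degree $d$, and let $w$ be the order of $W=N_G(T)/N_G(T)^\circ$. If $nw$ is prime to $p$ or $G^\circ$ is reductive, then $H'$ can be chosen so that $S\subset N_G(T)$ and the sequence
\begin{equation}\label{eq S}
1\to T[ndw]\to S\to W\to 1
\end{equation}
is exact. In particular, the order of $S$ divides $(nd)^rw^{r+1}$.
\end{thm}

\begin{rem}
Several ingredients of the proof come from earlier work. Passing to the normalizer of a maximal torus is the usual Frattini argument (cf.~\cite[\S3]{Springer}, \cite[\S2]{Brion}, \cite[\S3]{LA}), and induction on the derived subgroup appears in \cite[\S2]{Brion}. Lemma \ref{lem crossed} is Wielandt's construction followed by a norm. It makes explicit the restriction-corestriction argument behind \cite[\S2.7]{LA} and \cite[Rem.~3.2]{Brion}. Finally, both of these papers use finite generation for vector groups in characteristic $p$, where they apply it to the values of a 2-cocycle.
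\end{rem}

We first pass from commutative groups to unipotent ones.

\begin{lem}\label{lem unipotent}
Let $U$ be a connected unipotent normal $k$-subgroup of finite index $m$ in a $k$-group $E$. Then $U$ has a finite supplement $M$. If $m$ is prime to $p$, one can choose it with $M\cap U=1$.
\end{lem}

\begin{proof}
We use induction on $\dim U$, taking $M=E$ when $U=1$. If $U\neq 1$, its derived subgroup $D$ is connected, unipotent, normal in $E$ and of smaller dimension. Proposition \ref{pro commutative} gives a finite supplement $E_1/D$ of $U/D$ in $E/D$, and the induction hypothesis gives a finite supplement $M$ of $D$ in $E_1$. Then $E=UE_1=UM$.

Let $m$ be prime to $p$. The $m$-th power map of $U/D$ is bijective, because this commutative group is a vector group if $p=0$ and is killed by a power of $p$ otherwise. By Lemma \ref{lem rational}, Proposition \ref{pro commutative}$(ii)$ applies with $d=1$, so we can take $E_1\cap U=D$. Then $D$ has index $m$ in $E_1$, and by induction we can take $M\cap U=M\cap D=1$.
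\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
The group $H$ is smooth because $G$ and $F$ are. For the first assertion it is enough to find a finite supplement $H'$ of $G$ in $H$, since exactness of a sequence of finite smooth groups can be checked on $\bar k$-points.

\paragraph*{Step 1: linear groups.}
Assume that $G$, and hence $H$, is linear. Let $T$ be a maximal torus of $G$ defined over $k$, and put $N=N_H(T)$. For $h\in H$, fact (F1) gives a $g\in G$ with $hTh^{-1}=gTg^{-1}$, so $g^{-1}h\in N$. Thus $H=GN$. It follows that $N\cap G=N_G(T)$ has index $n$ in $N$, so that $N^\circ=N_G(T)^\circ$ has index $nw$ in $N$.

By (F2), $U:=N^\circ/T$ is unipotent. Lemma \ref{lem unipotent} gives a finite supplement $E/T$ of $U$ in $N/T$, and Proposition \ref{pro commutative} gives a finite supplement $H'$ of $T$ in $E$. Then
\[N=N^\circ E=N^\circ H',\qquad\text{hence}\qquad H=GN=GH'.\]

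\paragraph*{Step 2: the bound.}
Under either of the two hypotheses, the group $E$ of step 1 can be chosen with $E\cap N^\circ=T$. If $nw$ is prime to $p$, this is the second part of Lemma \ref{lem unipotent}. If $G^\circ$ is reductive, it holds because $N^\circ=T$ by (F2). So $T$ has index $nw$ in $E$.

The power maps of $T\cong(\bar k^\times)^r$ are surjective with finite kernel. By Lemma \ref{lem rational} and Proposition \ref{pro commutative}$(ii)$, we can therefore choose $H'$ with
\[H'\cap N^\circ=H'\cap T=T[ndw].\]
Intersecting $N=N^\circ H'$ with $G$ gives $N_G(T)=N^\circ S$. So $S$ maps onto $W$, with kernel $H'\cap N^\circ=T[ndw]$. This is \eqref{eq S}, and the order of $T[ndw]$ divides $(ndw)^r$.

\paragraph*{Step 3: arbitrary groups.}
Let $Z$ be the center of $G^\circ$. It is a commutative normal $k$-subgroup of $H$, and $G/Z$ is linear because its neutral component is linear by (F4). Step 1 gives a finite supplement $E/Z$ of $G/Z$ in $H/Z$, and Proposition \ref{pro commutative} gives a finite supplement $H'$ of $Z$ in $E$. Then $H=GE=GH'$.
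\end{proof}

\begin{rems}
{\bf 1.} The statement in \cite{LA} asks that $S$ be \emph{contained} in an extension of $W$ by the $ndw$-torsion of $T$, and this torsion may be read as a possibly nonreduced subgroup scheme $\mathcal{T}$. That form follows from \eqref{eq S}: the group $S$ normalizes $\mathcal{T}$, and $\mathcal{T}S/\mathcal{T}\cong S/T[ndw]\cong W$.\\
{\bf 2.} For linear $G$ and $p>0$, the bound holds up to a power of $p$ without either hypothesis. In step 1, $(E\cap N^\circ)/T$ is a finite subgroup of $U$, so its order is some $p^s$ and $T$ has index $nwp^s$ in $E$. As in step 2, we can take $H'\cap T=T[ndwp^s]=T[ndw]$. The order of $S$ then divides $p^s(nd)^rw^{r+1}$.
\end{rems}

\end{document}
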